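# Harmonic functions with nonlinear Neumann absorption: all isolated singularities, and failure of the capacity criterion for removability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all nonnegative harmonic functions in a smooth bounded domain that satisfy $\partial_\nu u+u^p=0$ on the boundary away from one point. The classification holds for every $p>1$ and needs no growth assumption. It contains a new one-parameter family, which disproves a removability conjecture of Boukarabila and Véron. The conjecture remains false for Poisson integrals of $L^q$ functions when $q=1$ and, for supercritical $p$, for every $q<p$. We determine exactly which Hausdorff measures guarantee removability in these classes.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded $C^\infty$ domain with boundary $\Sigma$ and outer normal $\nu$. Fix $a\ge0$ and $p>1$, and put
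$$n=N-1,\quad \alpha=\frac1{p-1},\quad p'=\frac p{p-1},\quad p_1=\frac N{N-1},\quad p_2=\frac{N-1}{N-2},$$
with $p_2=\infty$ if $N=2$. For compact $K\subset\Sigma$, let $\mathcal S(K)$ be the set of nonnegative $u\in C^2(\Omega)\cap C^1(\overline\Omega\setminus K)$ such that
$$-\Delta u+au=0\ \text{ in }\Omega,\qquad \partial_\nu u+u^p=0\ \text{ on }\Sigma\setminus K .$$
Call $K$ *removable* if $\mathcal S(K)=\{0\}$. We write $\operatorname{cap}$ for the $W^{1,p'}(\Sigma)$-capacity and $P[\cdot]$ for the Poisson integral of $-\Delta+a$.

### Previous results

Boukarabila and Véron [BV, Theorem C] study $u\in\mathcal S(\{0\})$, with $a=0$, **assuming that $|x|^\alpha u$ is bounded**. They show that $u=0$ if $p\ge p_2$. If $p_1<p<p_2$, they show that $u$ behaves either like a separable solution or like a multiple of the fundamental solution.

For $a=1$ they prove that sets of positive capacity are not removable. They conjecture, in the last remark of [BV], that sets of zero capacity are removable, and note that this is open even for a point. The conjecture is the analogue of the Baras–Pierre theorem [BP] for $-\Delta u+u^p=0$. Saintier and Véron [SV, §5.5] raise the same question for absorption carried by a measure, and prove removability for $\sigma$-moderate solutions.

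Chen and Véron [CV2, Theorem G], building on [CV1], later classified without a growth assumption the nonnegative solutions of $(-\Delta)^sv+v^p=0$ in a punctured domain with zero exterior data. For $s=1/2$ this is the flat counterpart of our problem, restricted to Poisson integrals of *functions*. They find weak singularities for $p<p_2$, one strong singularity for $p_1<p<p_2$, and no singularity for $p\ge p_2$. The threshold $p_1$ also occurs for fractional equations with a Dirac mass as exterior datum [CHW].

### New results

Let $c_N=2/|S^{N-1}|$. Put $\Gamma(x)=\frac{c_N}{N-2}|x|^{2-N}$ if $N\ge3$, and $\Gamma(x)=\frac1\pi\log\frac1{|x|}$ if $N=2$.

**Theorem 1.** *Let $0\in\Sigma$ and $\nu(0)=-e_N$. The nonzero elements of $\mathcal S(\{0\})$ are exactly the following, where $k$ and $m$ range over $(0,\infty)$.*

| Range of $p$ | Solutions |
|---|---|
| $1<p\le p_1$ | $u_k$ |
| $p_1<p<p_2$ | $u_k,\ u_\infty,\ U_m$ |
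| $p\ge p_2$ | $U_m$ |

*Each is uniquely determined by its behaviour as $x\to0$:*

1. *$u_k\sim k\Gamma$. This function satisfies $\partial_\nu u_k+u_k^p=k\delta_0$.*
2. *$|x|^\alpha u_\infty(x)-\omega(x/|x|)\to0$. Here $|x|^{-\alpha}\omega(x/|x|)$ is the positive separable solution in the half-space with $a=0$, and $\omega$ is extended continuously to the sphere. Moreover $u_\infty=\lim_{k\to\infty}u_k$.*
3. *$U_m=mP[\delta_0]+O(|x|^{-N/p})$ in $\Omega$, and $U_m\sim(mc_N)^{1/p}|x|^{-N/p}$ on $\Sigma$.*

The $U_m$ are precisely the solutions that violate the growth assumption of [BV]. They have no counterpart in the list of [CV2]. Theorem 1 shows that **no nonempty compact set is removable**. Points have zero capacity when $p\ge p_2$, so the conjecture is false.

One may try to save the conjecture by excluding singular boundary measures. Say that $K$ is *$q$-removable* if $0$ is the only element of $\mathcal S(K)$ of the form $P[f]$ with $f\in L^q(\Sigma)$. By Theorem 1, points are $1$-removable when $p\ge p_2$. A routine argument (Lemma 6) shows that $p$-removability is equivalent to zero capacity. For $q<p$ the situation is different.

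A *gauge* is a positive nondecreasing function $h$ on $(0,\infty)$ with $h(0+)=0$. Its Hausdorff measure is denoted by $\mathcal H^h$.

**Theorem 2.** *Let $N\ge3$ and $p\ge p_2$. For every gauge $h$ there is a compact $K\subset\Sigma$ with $\mathcal H^h(K)=\operatorname{cap}K=0$ that is not $1$-removable. In particular, $K$ can have Hausdorff dimension zero.*

**Theorem 3.** *Let $N\ge3$, $p>p_2$ and $1<q<p$. Put*
$$D=n-p',\qquad d=\frac{nD}{D+q'}\in(0,D),\qquad\text{where } q'=\frac q{q-1}.$$

*(a) If $\mathcal H^d(K)<\infty$, then $K$ is $q$-removable.*

*(b) If $h$ is a gauge with $\liminf_{t\to0}h(t)/t^d=0$, then some compact $K$ with $\mathcal H^h(K)=\operatorname{cap}K=0$ is not $q$-removable.*

*(c) If the packing dimension of $K$ is less than $D$, then $K$ is $1$-removable. The number $D$ cannot be increased.*

Thus all compact $\mathcal H^h$-null sets are $q$-removable if and only if $\liminf_{t\to0} h(t)/t^d>0$. We do not treat the case $p=p_2$, $1<q<p$.

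## 2. Preliminaries

Unmarked integrals and norms are taken over $\Sigma$, and $t^p$ means $|t|^{p-1}t$. Put $B_r(x)=\{y\in\Sigma:|y-x|<r\}$. Let $\zeta_{x,r}(y)=\zeta(|y-x|/r)$, where $\zeta$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[3/2,\infty)$. We omit the centre when it is $0$.

We use the following standard linear facts. See [MV2] for Poisson integrals, [T] for the operator $\Lambda$, [L] for local estimates, and [EO, Ar] for (F5).

**(F1)** Every nonnegative solution of $-\Delta u+au=0$ is $P[\lambda]$ for a unique finite measure $\lambda\ge0$. Where $u$ is continuous up to $\Sigma$, we have $\lambda=u\,dS$. The kernel satisfies $P(x,y)\asymp\operatorname{dist}(x,\Sigma)|x-y|^{-N}$. For $x,y\in\Sigma$,
$$J(x,y):=-\partial_{\nu_x}P(x,y)\asymp|x-y|^{-N},\qquad J(x,0)\sim c_N|x|^{-N}\ \text{ as }x\to0.$$

**(F2)** The operator $\Lambda=\partial_\nu P[\cdot]$ is a symmetric elliptic pseudodifferential operator of order one, with $\kappa:=\Lambda1\ge0$. Off the support of a measure $\lambda$, we have $\Lambda\lambda=-\int J(\cdot,y)\,d\lambda(y)$.

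**(F3)** The operator $A=\Lambda+1$ is an isomorphism $W^{1,s}\to L^s$ for $1<s<\infty$. Its inverse $G$ is compact on $L^1$. The kernel of $G$ is the restriction of the positive Robin function $G(x,y)$, defined for $x\in\overline\Omega$ and $y\in\Sigma$. We have $G(x,0)\sim\Gamma(x)$, and
$$G(x,y)\asymp|x-y|^{1-n}\ \ (n\ge2),\qquad G(x,y)=\Gamma(x-y)+O(1)\ \ (n=1).$$

**(F4)** Let $f\in L^1$. If $\Lambda f$ is bounded in an open set $O$, then $f$ is locally $C^\gamma$ in $O$ for $0<\gamma<1$. If $\Lambda f$ is $C^\gamma$ in $O$, then $P[f]$ is locally $C^{1,\gamma}$ up to $O$. Both statements come with the usual estimates. We also use the boundary Schauder estimates and Moser's local maximum principle for $\partial_\nu u\le0$. Harnack's inequality holds up to the boundary, uniformly at scale $r$, under the condition $\partial_\nu u+bu=0$ with $|b|\le C/r$.

**(F5)** The semigroup $e^{-t\Lambda}$ is smoothing and sub-Markovian. Kato's inequality $\Lambda g_+\le1_{\{g>0\}}\Lambda g$ holds in distributions whenever $g,\Lambda g\in L^1$. It holds almost everywhere if $g\in W^{1,2}$.

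We record some consequences. Suppose $\varphi$ is supported in $B_{2r}(x)$ and $|\nabla^j\varphi|\le Cr^{-j}$ for $j\le2$. Schauder estimates and (F2) give
$$|\Lambda\varphi(y)|+|A\varphi(y)|\le Cr^n(r+|y-x|)^{-N}.\tag{1}$$
Let $0<\beta<n$. Splitting $|y|^{-\beta}$ with $\zeta_{x,|x|/4}$ and using (1), (F1) and (F2), we get, for $x\ne0$,
$$\big|\Lambda(|\cdot|^{-\beta})(x)\big|\le C|x|^{-\beta-1},\qquad P[|\cdot|^{-\beta}](x)\le C|x|^{-\beta}.\tag{2}$$
Suppose $u=P[\lambda]\ge0$ is $C^1$ up to $B_r(x)$, with $\partial_\nu u\le0$ there. The local maximum principle and (F1) give
$$u(x)\le Cr^{-N}\int_{\Omega\cap\{|z-x|<r\}}u\,dz\le Cr\int(r+|x-y|)^{-N}d\lambda(y).\tag{3}$$
Put $\mathcal Tf=\Lambda f+f^p$. Testing Kato's inequality with $1$ gives
$$\int(f^p-g^p)_+\le\int(\mathcal Tf-\mathcal Tg)_+\tag{4}$$
whenever $f,g\in L^p$ and $\mathcal Tf-\mathcal Tg\in L^1$. The same holds with $A$ in place of $\Lambda$.

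For Lipschitz $\mu\ge0$, each of the equations $\mathcal Tf=\mu$ and $Af+f^p=\mu$ has a unique solution $0\le f\in C^{1,\gamma}$. It is obtained by minimizing the convex energy, and it is bounded because large constants are supersolutions.

**Lemma 4** (cf. [BV, §4]). *If $\mu\ge0$ is a measure with $G\mu\in L^p$, then $\mathcal Tf=\mu$ has a unique solution $f\in L^p$. It increases with $\mu$, and $0\le f\le1+G\mu$.*

*Proof.* Put $\mu_j=e^{-\Lambda/j}\mu$ and solve $\mathcal Tg_j=\mu_j$. Since $\mathcal T(1+G\mu_j)\ge\mu_j$, we have $0\le g_j\le1+G\mu_j$. Also $G\mu_j\to G\mu$ in $L^p$. The sequence $g_j=G(\mu_j+g_j-g_j^p)$ is therefore precompact in $L^1$, and then in $L^p$. Any limit solves the equation. Uniqueness follows from (4), and monotonicity passes to the limit. ∎

**Lemma 5.** *Let $f,g\in L^1$ be locally $C^{1,\gamma}$ on $\Sigma\setminus\{0\}$, with $\mathcal Tf\le\mathcal Tg$ there. If $f\le g$ near $0$, then $f\le g$.*

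*Proof.* Otherwise $f-g$ has a positive maximum at some $y\neq0$. This is also a maximum of $P[f-g]$, so $\Lambda(f-g)(y)\ge0$. Hence $\mathcal Tf(y)>\mathcal Tg(y)$, a contradiction. ∎

## 3. Proof of Theorem 1

By (F1), (F2) and (F4), the elements of $\mathcal S(\{0\})$ are the functions $u=P[f]+mP[\delta_0]$ such that $m\ge0$, $0\le f\in L^1$, $f$ is locally bounded off $0$, and
$$\mathcal Tf=mJ(\cdot,0)\quad\text{on }\Sigma\setminus\{0\}.\tag{5}$$

### Step 1. A first bound

By (3), $f\le C|x|^{-n}$. We claim that also
$$f\le C|x|^{-N/p}.\tag{6}$$
Fix $x\neq0$. Put $r=|x|$ and $S=\max_{\overline B_{r/2}(x)}f\le Cr^{-n}$. The function $g=f+S\zeta_{x,r/8}$ attains its maximum over $\overline B_{r/2}(x)$ at some $y\in B_{r/4}(x)$, and $f(y)\ge f(x)$.

On $\Sigma$ we have $g\le g(y)+f1_{\Sigma\setminus B_{r/2}(x)}$, with equality at $y$. Hence $\Lambda g(y)\ge-Cr^{-N}\|f\|_1$. By (5) and (1),
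$$f(x)^p\le f(y)^p=mJ(y,0)-\Lambda g(y)+S\Lambda\zeta_{x,r/8}(y)\le Cr^{-N}.$$

### Step 2. Barriers for $p>p_1$

Here $\alpha<N/p<n$. Fix $\beta\in(N/p,n)$. For $b,\eta\ge0$ and $C_1>0$, put
$$\bar f=b|x|^{-N/p}+C_1|x|^{-\alpha}+\eta|x|^{-\beta}.$$
By (2), $\Lambda\bar f\ge-C_0\bar f/|x|$, with $C_0$ independent of $b,C_1,\eta$. Since $\bar f^{p-1}\ge C_1^{p-1}/|x|$,
$$\mathcal T\bar f\ge(1-C_0C_1^{1-p})\bar f^p .$$
Suppose that $b^p>mc_N$, or that $b=m=0$. Then $\mathcal T\bar f\ge mJ(\cdot,0)$ for $C_1$ large, independently of $\eta$. If $\eta>0$, then $f\le\bar f$ near $0$ by (6), and hence everywhere by Lemma 5. Letting $\eta\to0$ gives
$$\limsup_{x\to0}|x|^Nf^p\le mc_N,\qquad\text{and}\qquad f\le C_1|x|^{-\alpha}\ \text{ if }m=0.\tag{7}$$
The last constant does not depend on $f$.

### Step 3. The case $m>0$

Let $0<\theta<1/4$ and $r=|x|$. By (1) and (F2), the function $t\zeta_{x,\theta r}$ is a subsolution of (5) provided
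$$\frac{Ct}{\theta r}+t^p\le m\inf_{B_{2\theta r}(x)}J(\cdot,0).$$
For such $t$, Lemma 5 gives $f(x)\ge t$.

If $p\le p_1$, then $np\le N$, and we can take $t=cr^{-n}$. This contradicts $f\in L^1$. So $m=0$ in this range.

If $p>p_1$, we can take $t=br^{-N/p}$ for any $b$ with $b^p<mc_N$, choosing first $\theta$ and then $r$ small. Together with (7), this gives $f^p\sim mc_N|x|^{-N}$.

If $f$ and $\tilde f$ are two solutions with the same $m$, Lemma 5 now gives $f\le(1+\eta)\tilde f$ for every $\eta>0$. This proves uniqueness.

For existence, solve $\mathcal Tg_j=\min\{j,mJ(\cdot,0)\}$. The $g_j$ increase, and $g_j\le\bar f\in L^1$ by Lemma 5. Their limit solves (5) and defines $U_m$. The interior estimate for $U_m$ follows from (2).

From now on $m=0$.

### Step 4. The case $p\ge p_2$

Testing (5) with $1-\zeta_r$ gives
$$\int f^p(1-\zeta_r)\le\int f\Lambda\zeta_r\le\frac Cr\int_{B_{2r}}f .$$
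The right side is bounded by (7), because $\alpha\le n-1$. Thus $f\in L^p$. By Hölder's inequality the right side is then at most $Cr^{n/p'-1}\|f\|_{L^p(B_{2r})}$, which tends to $0$ since $p'\le n$. Hence $f=0$.

### Step 5. The case $p<p_2$, $f\in L^p$

Let $\varphi$ be smooth with $\varphi(0)=0$. By (1), $|\Lambda(\zeta_r\varphi)|\le Cr^N(r+|y|)^{-N}$. Dominated convergence gives $\langle\mathcal Tf,\varphi\rangle=\langle\mathcal Tf,\zeta_r\varphi\rangle\to0$. Therefore $\mathcal Tf=k\delta_0$, with $k=\int(\kappa f+f^p)\ge0$.

Since $G(\cdot,0)\in L^p$, Lemma 4 provides exactly one such solution $f_k$ for each $k$. The function $u_k=P[f_k]$ satisfies
$$u_k(x)=kG(x,0)+\int G(x,y)(f_k-f_k^p)(y)\,dS(y).$$
The integral is $O(|x|^{1-p(n-1)})$ if $n\ge2$, and it is bounded if $n=1$. Hence $u_k\sim k\Gamma$.

### Step 6. The case $p<p_2$, $f\notin L^p$

We follow the classical dichotomy of [V]. We have $f^{p-1}\le C/|x|$: this follows from $f\le C|x|^{-n}$ if $p\le p_1$, and from (7) otherwise. So Harnack's inequality holds uniformly on the shells $\overline\Omega\cap\{r/2\le|x|\le2r\}$ for small $r$.

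Since $f\notin L^p$, the ratio $f/\Gamma$ is unbounded near $0$. Hence $\min_{|x|=r_j}u/\Gamma\to\infty$ along some sequence $r_j\to0$. The maximum principle in $\Omega\cap\{|x|>r_j\}$ gives $u\ge u_k$ for every $k$.

Put $f_\infty=\sup_kf_k$. We claim that, for small $r$,
$$\int_{B_r}f_\infty\ge cr^{n-\alpha}.\tag{8}$$
Let $z=k\big(G(\cdot,0)-\max_{\Sigma\setminus B_r}G(\cdot,0)\big)$. Then $z_+$ vanishes off $B_r$. By (F3), for every $n\ge1$,
$$\int z_+\ge ckr,\qquad\int z_+^p\le Ck^pr^{n-p(n-1)}.$$
The Dirac masses cancel in $\Lambda(z-f_k)$, which is an $L^1$ function bounded above by $f_k^p$. Kato's inequality gives $\Lambda(z-f_k)_+\le z_+^p$. Test this with $\zeta_r$. On $B_r$ we have $\Lambda\zeta_r=\kappa+\int J(\cdot,y)(1-\zeta_r(y))\,dS(y)\ge c/r$, so $\int(z-f_k)_+\le Cr\int z_+^p$. Therefore
$$\int_{B_r}f_k\ge ckr-Ck^pr^{1+n-p(n-1)}.$$
Taking $k=\theta r^{n-1-\alpha}$ with $\theta$ small proves (8).

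If $p\le p_1$, then $\alpha\ge n$, and (8) contradicts $f_\infty\le f\in L^1$. So this case does not occur.

Let $p_1<p<p_2$. By (7), $f_\infty\le C_1|x|^{-\alpha}$, so $u_\infty=P[f_\infty]$ belongs to $\mathcal S(\{0\})$. By this upper bound, (8) remains true, with a smaller constant, for the integral over $B_r\setminus B_{\theta r}$ when $\theta$ is small and fixed. Harnack's inequality then gives $u_\infty\asymp|x|^{-\alpha}$. Hence $f_\infty\le f\le Cf_\infty$.

We now use the convexity argument of Marcus and Véron [MV1]. For small $\eta>0$, the function $w=(1+\eta)f_\infty-\eta f$ satisfies $w\ge f_\infty/2$. By convexity, off $0$,
$$\mathcal Tw=w^p+\eta f^p-(1+\eta)f_\infty^p\ge0.$$
Since $\alpha>n-1$, Lemma 5 gives $w\ge f_k$ for all $k$. Thus $w\ge f_\infty$, which forces $f=f_\infty$.

### Step 7. The profile of $u_\infty$

By Schauder estimates, the rescalings $r^\alpha u_\infty(r\,\cdot)$ converge along subsequences as $r\to0$. After flattening $\Sigma$, the convergence is in $C^1_{\rm loc}(\overline{\mathbb R^N_+}\setminus\{0\})$. The limits belong to the set $\mathcal V$ of half-space solutions with $a=0$ and $c|x|^{-\alpha}\le v\le C|x|^{-\alpha}$.

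The set $\mathcal V$ is compact and invariant under the scaling. Hence
$$t=\sup\{v_1(x)/v_2(x):v_1,v_2\in\mathcal V,\ x\neq0\}$$
is attained. For an extremal pair, the strong maximum principle shows that the harmonic function $tv_2-v_1\ge0$ vanishes at some boundary point other than $0$. At that point $0\ge\partial_\nu(tv_2-v_1)=(t^p-t)v_2^p$. Thus $t=1$.

So $\mathcal V$ has a single element, which is scale invariant and therefore equals $|x|^{-\alpha}\omega(x/|x|)$. This proves Theorem 1. ∎

## 4. Removable sets

Suppose $f\in L^1(\Sigma)\cap L^p_{\rm loc}(O)$, with $O$ open. By (F2) and (F3), the map $\varphi\mapsto\int f\Lambda\varphi$ is continuous in the $W^{1,p'}$ norm on functions supported in a fixed compact subset of $O$. In particular, if $\mathcal Tf=0$ in $O$, we may test with Lipschitz functions compactly supported in $O$.

**Lemma 6.** *Suppose $\operatorname{cap}K=0$, $P[f]\in\mathcal S(K)$ and $f\in L^1\cap L^p_{\rm loc}(O)$. Then $\mathcal Tf=0$ in $O$. Moreover, a compact set is $p$-removable if and only if it has zero capacity.*

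*Proof.* Choose smooth $0\le\eta_j\le1$, equal to $1$ near $K$, with $\eta_j\to0$ in $W^{1,p'}$. Test with $(1-\eta_j)\varphi$, where $\varphi\in C_c^\infty(O)$, and pass to the limit. This proves the first statement. If $O=\Sigma$, the choice $\varphi=1$ gives $f=0$.

A compact set of positive capacity carries a nonzero measure $\mu\ge0$ in $W^{-1,p}$ [AH, Chapter 2]. Then $G\mu\in L^p$, and Lemma 4 gives a nonzero solution. ∎

### Test functions

Fix $\beta\in(1,p)$, so that $\alpha\beta<p'$. For $0<R\le r$, let $j_0$ be the largest integer with $2^{-j_0}r\ge R$. Set
$$\phi_{x,R,r}=\frac{\sum_{j=0}^{j_0}2^{-j\beta}(1-\zeta_{x,2^{-j}r})}{\sum_{j=0}^{j_0}2^{-j\beta}}.$$
This function vanishes on $B_R(x)$ and equals $1$ off $B_{2r}(x)$. Moreover,
$$-\Lambda\phi_{x,R,r}\le\frac Cr1_{B_{2r}(x)},\qquad \phi_{x,R,r}(y)\ge c\Big(\frac{|y-x|}r\Big)^\beta\ \text{ if }4R\le|y-x|\le2r.\tag{9}$$
The first bound follows from (1), (F2) and $\beta>1$. For the second, keep only the term with the smallest $j$ such that $2^{1-j}r\le|y-x|$.

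Let $0\le f\in L^1\cap L^p_{\rm loc}(O)$ satisfy $\mathcal Tf=0$ in $O$. Let $\phi_0$ be smooth with $0\le\phi_0\le1$, and let $\phi_i=\phi_{x_i,R_i,r_i}$ for $1\le i\le M$. Assume that $\phi=\min_{i\ge0}\phi_i$ has compact support in $O$. Partition $\Sigma$ into Borel sets $E_i$ on which $\phi=\phi_i$.

Kato's inequality for $\phi_i-\phi\ge0$ gives $-\Lambda\phi\le-\Lambda\phi_i$ almost everywhere on $E_i$. Therefore
$$\int f^p\phi\le-\sum_{i\ge0}\int_{E_i}f\Lambda\phi_i .$$
For $i\ge1$ we use (9). Outside $B_{4R_i}(x_i)$ we also use Young's inequality $Cf/r_i\le\frac12f^p\phi+C'r_i^{-p'}\phi^{-\alpha}$. This gives
$$\begin{aligned}\int f^p\phi\le{}&2\int f(-\Lambda\phi_0)_++C\sum_{i\ge1}\frac1{r_i}\int_{E_i\cap B_{4R_i}(x_i)}f\\&+C\sum_{i\ge1}r_i^{-p'}\int_{E_i\cap B_{2r_i}(x_i)}\Big(\frac{r_i}{|y-x_i|}\Big)^{\alpha\beta}.\end{aligned}\tag{10}$$

### Proof of Theorem 3(a)

Let $P[f]\in\mathcal S(K)$ with $f\in L^q$. There is $H<\infty$ such that $K$ has finite covers by balls $B_{R_i}(x_i)$ with $x_i\in K$, $\sum R_i^d\le H$, and $\max R_i$ arbitrarily small.

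Fix $\theta>0$. Take $\phi_0=1$ and $r_i=\theta R_i^{d/D}$. Since $d<D$, we have $r_i\ge R_i$ for fine covers.

The first term on the right of (10) vanishes. The third is at most $C\sum r_i^D\le C\theta^DH$, because $\alpha\beta<n$. Since $n-q'd/D=d$, Hölder's inequality bounds the second by
$$C\|f\|_{L^q(\bigcup B_{4R_i}(x_i))}\Big(\sum R_i^nr_i^{-q'}\Big)^{1/q'}\le C\theta^{-1}H^{1/q'}\|f\|_{L^q(\bigcup B_{4R_i}(x_i))}.$$
This tends to $0$ with $\max R_i$, while $\phi\to1$ off $K$. Fatou's lemma gives $\int f^p\le C\theta^DH$. Since $\theta$ is arbitrary, $f=0$. ∎

### Proof of Theorem 3(c)

By the standard description of packing dimension [F, Chapter 3], $K$ is covered by countably many closed sets of upper box dimension less than $D$. In particular $\mathcal H^D(K)=0$. Since $\operatorname{cap}B_t(x)\le Ct^D$, we get $\operatorname{cap}K=0$.

Let $P[f]\in\mathcal S(K)$ with $f\in L^1$. Let $K_0\subset K$ be the compact set of points having no neighbourhood on which $f\in L^p$. By Lemma 6, $\mathcal Tf=0$ in $O=\Sigma\setminus K_0$, and it suffices to show that $K_0$ is empty.

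Suppose it is not. Baire's theorem gives $x_0\in K_0$ and $r_0>0$ such that $S=K_0\cap\overline B_{2r_0}(x_0)$ has upper box dimension less than $D$. With $\delta=\operatorname{dist}(\cdot,S)$, this implies $|\{\delta<t\}|\le Ct^{p'}$.

Cover $S$ by finitely many balls $B_R(x_i)$ with $x_i\in S$. Apply (10) with $\phi_0=\zeta_{x_0,r_0}$, $R_i=R$ and $r_i=r$:
$$\int_{\{\delta\ge2r\}}f^p\phi_0\le C\|f\|_1+\frac Cr\int_{\{\delta<4R\}}f+Cr^{-p'}\int_{\{\delta<2r\}}(r/\delta)^{\alpha\beta}.$$
Since $\alpha\beta<p'$, a dyadic decomposition shows that the last term is bounded independently of $r$. Let $R\to0$ and then $r\to0$. We obtain $\int f^p\phi_0<\infty$, which contradicts $x_0\in K_0$.

Finally, a compact set whose Hausdorff and packing dimensions both equal some $s>D$ has positive capacity [AH, Chapter 5]. By Lemma 6 it is not even $p$-removable. ∎

## 5. Non-removable sets of zero capacity

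In this section $n\ge2$ and $D=n-p'\ge0$. We show that any smooth source can be replaced by one supported on very small balls, while the solution changes little in $L^q$. The construction resembles homogenization in perforated domains [CM]. Iterating it gives Theorems 2 and 3(b).

Put $Q(w)=\int Aw=\int(1+\kappa)w$. This functional is increasing in $w$, and $Q(Gg)=\int g$. For small $s$, let
$$\Theta(s)=s^{-(p-1)D}\ \text{ if }D>0,\qquad\Theta(s)=\log(1/s)\ \text{ if }D=0.$$
Then $\int(s+|y-x|)^{-p(n-1)}dS(y)\le C\Theta(s)$.

For small $\varepsilon>0$, define $\rho=\rho(\varepsilon)$ by $\varepsilon^{p-1}\Theta(\rho)=c_0$, where $c_0$ is a small constant fixed in the next proof. Thus $\rho\asymp\varepsilon^{1/D}$ if $D>0$, and $\rho=\exp(-c_0\varepsilon^{1-p})$ if $D=0$.

The next lemma is where the nonlocality of $\Lambda$ is essential.

**Lemma 7.** *Let $0\le w\in C^{1,\gamma}(\Sigma)$ satisfy $Aw+w^p\ge0$ and $Q(w)\le\varepsilon$. For all $x\in\Sigma$ and $s\ge\rho$,*
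$$\int_{B_s(x)}w\le C\varepsilon s,\qquad\int(s+|y-x|)^{-N}w(y)\,dS(y)\le C\varepsilon s^{-n}.\tag{11}$$

*Proof.* The second bound follows from the first by dyadic summation. Since $\int w\le\varepsilon$, it is enough to prove the first for small $s$.

Let $B=B_s(x)$ and $B'=B_s(x')$, where $x'\in\Sigma$ and $|x'-x|=C_2s$. Put
$$z=G\Big(\frac{1_{B'}}{|B'|}-\frac{1_B}{2|B|}\Big).$$
By (F3), $z\le0$ on $B$ if $C_2$ is a large fixed constant. Also $Q(z)=1/2$ and $\int z_+^p\le C\Theta(s)$.

The function $v=4\varepsilon z-w$ is continuous and lies in $W^{1,2}$. It satisfies $Q(v)\ge\varepsilon$ and $v_-\ge w1_B$. By Kato's inequality, $Av_+\le0$ almost everywhere on $\{v\le0\}$. On the open set $\{v>0\}$ we have $-Aw\le w^p\le(4\varepsilon z_+)^p$. On that set, (F2) therefore gives
$$Av_+=Av-\int J(\cdot,y)v_-(y)\,dS(y)\le(4\varepsilon z_+)^p+\Big(C\varepsilon s^{-n}-cs^{-N}\int_Bw\Big)1_{B'}.$$
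If the last bracket were nonpositive, we would obtain
$$\varepsilon\le Q(v)\le Q(v_+)=\int Av_+\le C\varepsilon^p\Theta(s)\le Cc_0\varepsilon .$$
This is false for small $c_0$. So the bracket is positive, which is the first bound. ∎

**Lemma 8.** *Let $x\in\Sigma$, $0<R\le\rho$ and $0\le\varepsilon'\le\varepsilon$. For some $t\ge0$, the solution of $Aw+w^p=t\zeta_{x,R}$ has $Q(w)=\varepsilon'$. It satisfies (11), and*
$$\sup w\le C\varepsilon\rho R^{-n},\qquad w(y)\le C\varepsilon|y-x|^{1-n}\ \text{ for }|y-x|\ge4\rho.\tag{12}$$

*Proof.* Let $w_t$ be the solution, and put $T=\min\{t^{1/p},tR\}$. Comparison with $t^{1/p}$ and with $tG\zeta_{x,R}$ gives $w_t\le CT$. By (1) and (F2), $cT\zeta_{x,R/2}$ is a subsolution for small $c$. Hence $w_t\ge cT$ on $B_{R/2}(x)$, and $Q(w_t)\to\infty$ as $t\to\infty$.

The solutions increase with $t$, and $Q(w_t)+\int w_t^p=t\int\zeta_{x,R}$. So $Q(w_t)$ is continuous in $t$ and takes the value $\varepsilon'$. For that $t$, Lemma 7 gives
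$$\sup w\le CT\le CR^{-n}\int_{B_\rho(x)}w\le C\varepsilon\rho R^{-n}.$$
For the second bound, apply (3) at $y$ with radius $|y-x|/2$, and then use (11). ∎

**Proposition 9.** *Let $h$ be a gauge. Assume either that $q=1$, or that $D>0$, $1<q<p$, $h(t)\ge t^D$ and $\liminf_{t\to0}h(t)/t^d=0$.*

*Let $\mathcal Tf=\mu$, where $\mu\ge0$ is smooth and supported in an open set $O$, and let $\eta>0$. Then there is a smooth $\tilde\mu\ge0$, supported in a union $\tilde O$ of $M$ balls of radius $2R\le\eta$, such that*
$$\overline{\tilde O}\subset O,\qquad Mh(4R)\le\eta,\qquad\|\tilde f-f\|_q\le\eta,$$
*where $\tilde f$ is the solution of $\mathcal T\tilde f=\tilde\mu$.*

*Proof.* Constants may depend on $\mu$.

**Step 1. Parameters.** We let $(\varepsilon,R)\to(0,0)$ along a sequence such that
$$R\le\rho,\qquad h(4R)/\varepsilon\to0,\qquad\rho\,(\varepsilon\rho R^{-n})^{q-1}\to0.\tag{13}$$
If $q=1$, it suffices to take $R$ small enough in terms of $\varepsilon$.

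If $q>1$, take $R\to0$ with $h(4R)/R^d\to0$, and set $\varepsilon=(R^dh(4R))^{1/2}$. Then $R^D\le h(4R)=o(\varepsilon)$, which gives the first two conditions. Since $1+q'/D=n/d$, the last expression in (13) is comparable to $(\varepsilon/R^d)^{n(q-1)/d}$, which tends to $0$.

Choose $\ell=c\varepsilon^{1/n}$ so that $\int_{B_\ell(x)}\mu\le\varepsilon$ for all $x$. Let $x_1,\dots,x_M$ be a maximal $\ell$-separated subset of $\operatorname{supp}\mu$. Then $M\varepsilon\le C$. Partition $\operatorname{supp}\mu$ into Borel sets contained in the balls $B_\ell(x_i)$, and let $\varepsilon_i\le\varepsilon$ be their $\mu$-masses. Then $\sum\varepsilon_i\delta_{x_i}\to\mu$ weakly.

Let $w_i$ and $t_i$ be given by Lemma 8, with centre $x_i$ and $Q(w_i)=\varepsilon_i$. Set
$$\tilde\mu=\sum t_i\zeta_{x_i,R},\qquad\tilde O=\bigcup B_{2R}(x_i),\qquad V=\sum w_i .$$
By (13), the geometric requirements hold eventually. It remains to prove that $\tilde f\to f$ in $L^q$.

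**Step 2. The peaks of $V$ are small in $L^q$.** Put $\sigma=\varepsilon^{1/(n-1)}$. Since $D<n-1$, we have $\rho\ll\sigma\ll\ell$. Define
$$Z=\bigcup B_\sigma(x_i),\qquad W=\sum1_{B_\sigma(x_i)}w_i .$$
These balls are disjoint, and $|Z|\le CM\sigma^n\le C\sigma\to0$.

By (12), $w_i\le C$ off $B_\sigma(x_i)$. For each $y$, at most one $x_i$ satisfies $|y-x_i|<\ell/2$. By separation, the sum of $\varepsilon|y-x_i|^{1-n}$ over the other indices is bounded. Together with (12), this gives
$$0\le V-W\le C,\qquad\Big\|\sum w_i^p-W^p\Big\|_1\le C\varepsilon^{p-1}\Theta(\sigma)\to0.\tag{14}$$

By (11), (12) and (13),
$$\sum_i\int_{B_{4\rho}(x_i)}w_i^q\le CM\varepsilon\rho\,(\varepsilon\rho R^{-n})^{q-1}\to0 .$$
The integral of $W^p$ over the rest of $Z$ is at most $CM\varepsilon^p\Theta(\rho)\le C$. Since $q<p$ and $|Z|\to0$, Hölder's inequality gives $W\to0$ in $L^q$.

**Step 3. $V\to G\mu$ in $L^q$.** Let $\varphi$ be smooth. Put $\psi_i=\varphi-\varphi(x_i)$ and $\chi_i=\zeta_{x_i,\sigma}$. On the support of $1-\chi_i$ we have $Aw_i=-w_i^p$. Therefore
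$$\int w_iA\varphi=\varepsilon_i\varphi(x_i)+\int w_iA(\chi_i\psi_i)-\int w_i^p(1-\chi_i)\psi_i .$$
By (1), $|A(\chi_i\psi_i)|\le C\sigma^N(\sigma+|y-x_i|)^{-N}$. So the middle term is $O(\varepsilon\sigma)$ by (11). The last terms sum to $o(1)$ by (14). Hence $\int VA\varphi\to\int\mu\varphi$, which means that $V\to G\mu$ in distributions.

Fix $\theta>0$. By (11), $\|\sum\zeta_{x_i,\theta}w_i\|_1\le C\theta$ eventually. We also have $\|w_i\|_1\le\varepsilon$, and (12) gives $|\Lambda w_i|\le C_\theta\varepsilon$ off $B_{\theta/2}(x_i)$. By (F4), $\sum(1-\zeta_{x_i,\theta})w_i$ is bounded in $C^{1/2}(\Sigma)$. Since $\theta$ is arbitrary, the sequence $V$ is precompact in $L^1$. Thus $V\to G\mu$ in $L^1$.

The function $V-W$ is uniformly bounded and $W\to0$ in $L^q$. So the convergence also holds in $L^q$.

**Step 4. Comparison.** Put $F=f+V-G\mu$. Then $F\to f$ in $L^q$, and $F-W$ is uniformly bounded. A direct computation gives
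$$\mathcal TF=\tilde\mu+\mathcal E,\qquad\mathcal E=F^p-f^p-\sum w_i^p-(V-G\mu).$$
In the rest of the proof, $o(1)$ denotes functions tending to $0$ in $L^1$.

Off $Z$, the function $F$ is uniformly bounded, so $F^p-f^p=o(1)$ there. On $Z$, for every fixed $\theta>0$,
$$|F^p-f^p-W^p|\le C(1+W^{p-1})\le\theta W^p+C_\theta .$$
Since $|Z|\to0$, it follows with (14) that, for every fixed $\theta>0$,
$$|\mathcal E|\le\theta W^p+o(1),\qquad F^p\ge\tfrac12W^p-o(1).\tag{15}$$

Fix $\xi\in(0,1)$ and let $\tau=1\pm\xi$. We have
$$\mathcal T(\tau F)=\tau\tilde\mu+\tau\mathcal E+(\tau^p-\tau)F^p .$$
Choose $\theta$ in (15) small in terms of $\xi$. Since $\tilde\mu\ge0$, we obtain
$$\mathcal T((1+\xi)F)\ge\tilde\mu-o(1),\qquad\mathcal T((1-\xi)F)\le\tilde\mu+o(1).$$
Now apply (4) and the elementary inequality $(s-t)_+^p\le2^{p-1}(s^p-t^p)_+$. They show that $(\tilde f-(1+\xi)F)_+$ and $((1-\xi)F-\tilde f)_+$ tend to $0$ in $L^p$. Hence $\limsup\|\tilde f-f\|_q\le\xi\|f\|_q$. Since $\xi$ is arbitrary, the proposition follows. ∎

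### Proof of Theorems 2 and 3(b)

For Theorem 2, take $q=1$ and add $\sup_x\operatorname{cap}\overline B_t(x)$ to $h(t)$. The result is still a gauge, because $p'\le n$. For Theorem 3(b), add $t^D$ to $h(t)$. This preserves the hypothesis on $h$, because $d<D$. In both cases $\mathcal H^h(K)=0$ now implies $\operatorname{cap}K=0$, by subadditivity of capacity.

Start with $O_0=\Sigma$, a smooth $\mu_0\ge0$ with $\mu_0\not\equiv0$, and the solution $g_0\ne0$ of $\mathcal Tg_0=\mu_0$. Apply Proposition 9 repeatedly, with $\eta_j=2^{-j-1}\|g_0\|_q$ for $j\ge1$. We obtain open sets $O_j$ and functions $g_j\ge0$ such that
$$\overline O_j\subset O_{j-1},\qquad\mathcal Tg_j=0\ \text{ off }O_j,\qquad\|g_j-g_{j-1}\|_q\le\eta_j .$$
Each $O_j$ is a union of $M_j$ balls of radius $2R_j\le\eta_j$, with $M_jh(4R_j)\le\eta_j$. Hence the compact set $K=\bigcap\overline O_j$ satisfies $\mathcal H^h(K)=0$.

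The $g_j$ converge in $L^q$ to some $f\ge0$ with $\|f\|_q\ge\|g_0\|_q/2$. On each compact subset of $\Sigma\setminus K$, they eventually solve $\mathcal Tg_j=0$, and they are uniformly bounded there by (3). Thus $f$ is locally bounded off $K$ and satisfies $\mathcal Tf=0$ there. By (F4), $P[f]$ is a nonzero element of $\mathcal S(K)$. So $K$ is not $q$-removable. ∎
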